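\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\E{\mathbb E}
\newcommand\A{\mathcal A}
\newcommand\M{\mathcal M}
\newcommand\Nt{\mathcal N}
\newcommand\Sn{\mathcal S}
\newcommand\B{\mathfrak B}
\newcommand\eps{\varepsilon}
\newcommand\ind{\mathbf 1}

\title{\bf Carleson embeddings of Hardy-Orlicz spaces for arbitrary measures and arbitrary Orlicz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{We determine when the embedding $H^\Psi\to L^\Phi(\mu)$ is bounded, compact, weakly compact, strictly singular or Dunford-Pettis, with no growth or regularity assumption on $\Psi$, $\Phi$ or $\mu$. For the injection into a Bergman-Orlicz space we also estimate the Bernstein numbers, and we show that $H^\Psi\to\B^\Psi$ is compact whenever it is $p$-summing.}

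\section{Introduction and notation}

\subsection{Introduction}

Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{Inj} proved that the injection $J_\Psi\colon H^\Psi\to\B^\Psi$ is governed by the numbers $\limsup_{x\to\infty}\Psi(Ax)/\Psi(x)^2$. It is compact exactly when they all vanish, and weakly compact exactly when they are all finite. The second condition is also equivalent to strict singularity, to fixing no copy of $c_0$ or of $\ell_\infty$, and to having range in the Morse-Transue space.

We characterize each of these properties for the embedding $J_\mu\colon H^\Psi\to L^\Phi(\mu)$, where $\Psi,\Phi$ are any two Orlicz functions and $\mu$ is any finite measure on the closed disk for which the map makes sense. In this generality the properties are no longer equivalent. Section~\ref{main} introduces numbers $Q_A$, defined by the convergence of an explicit series, and shows that $J_\mu$ is bounded if and only if some $Q_A$ is finite; compact if and only if $\mu(\T)=0$ and all $Q_A$ vanish; and weakly compact if and only if all $Q_A$ are finite and $Q_A=o(A)$ as $A\to0$. Section~\ref{other} treats strict singularity and the Dunford-Pettis property.

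For power functions, boundedness was settled by Carleson, Duren, Videnskii and Luecking; see \cite{BJ} for the closed disk and for compactness. Strict singularity of composition operators $H^p\to H^q$ is described in \cite{LNST,SL}. For $\Phi=\Psi$, Theorems~4.10 and~4.11 of \cite{Mem} give necessary conditions and stronger sufficient conditions for boundedness and compactness in terms of single Carleson windows, and an example there shows that the necessary condition for compactness is not sufficient. For two functions, criteria are known when $\Phi/\Psi$ is non-decreasing (see \cite{DS2} and its references); the non-increasing case is listed as open in \cite{DS1}, which is set in the half-plane. We use tents over open sets in place of single windows. This idea comes from the maximal function proof of Carleson's theorem and from Maz'ya's isocapacitary functions \cite{Maz}.

Section~\ref{area} returns to the area measure. We recover the two main theorems of \cite{Inj}, for pairs $\Psi,\Phi$, and characterize the Dunford-Pettis property, which \cite{Inj} does when the conjugate of $\Psi$ satisfies $\Delta_2$. We then bound the Bernstein numbers for every pair, sharply under a regularity condition. Finite strict singularity of Hardy-Bergman injections was studied in \cite{FSS}; we claim no novelty for that qualitative property of $J_\Psi$, nor for the case of power functions. Finally we answer the two questions of \cite{Inj} on summing operators, and characterize when $J_\Psi$ is $p$-summing for $1\le p\le2$. Power functions were treated in \cite{Sum}.

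\subsection{Notation}

By an Orlicz function we mean an unbounded convex $\Psi\colon[0,\infty)\to[0,\infty)$ with $\Psi(0)=0$. The letters $\Psi,\Phi,\Theta$ denote unrelated Orlicz functions. We constantly use
\[
\lambda\Psi(x)\le\Psi(\lambda x)\quad(\lambda\ge1),\qquad\text{hence}\qquad\sum_{k\le l}\Psi(2^kx)\le2\Psi(2^lx).
\]
The space $L^\Psi(\nu)$, with $\nu$ finite, carries the Luxemburg norm. Thus $\|u\|\le\max(1,\int\Psi(|u|)\,d\nu)$, and $\int\Psi(|u|)\,d\nu\le\|u\|$ when $\|u\|\le1$. The Morse-Transue space $M^\Psi(\nu)$ consists of the $u$ with $\int\Psi(A|u|)\,d\nu<\infty$ for all $A$. Every functional on it is a multiple of one of the form $u\mapsto\int uh\,d\nu$ with $\int\Psi^*(|h|)\,d\nu<\infty$, where $\Psi^*(y)=\sup_x(xy-\Psi(x))\in[0,\infty]$.

We write $m$ and $\A$ for normalized length on $\T$ and normalized area on $\D$. Functions of $H^1$ are extended to $\T$ by radial limits, $H^\Psi=H^1\cap L^\Psi(m)$, and $\B^\Phi$ is the space of analytic functions in $L^\Phi(\A)$. The unit ball of $H^\Psi$ is compact for locally uniform convergence.

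Throughout, $\mu$ is a finite positive Borel measure on $\overline\D$ whose restriction to $\T$ is absolutely continuous; this is needed for $J_\mu f=f$ to be defined $\mu$-almost everywhere. The norm $\|\cdot\|_\Psi$ refers to $m$, and $\|\cdot\|_\Phi$ to $\mu$. An operator \emph{fixes a copy} of $Z$ if it is bounded below on a subspace isomorphic to $Z$. For the theorems of Khintchine, Pietsch, Grothendieck and Dvoretzky we refer to \cite{DJT}.

\section{Boundedness, compactness and weak compactness}\label{main}

For $0<|z|<1$, let $I_z$ be the open arc centered at $z/|z|$ with $m(I_z)=1-|z|$. Put $I_0=\T$, and $I_z=\{z\}$ for $z\in\T$. The \emph{tent} over an open set $O\subseteq\T$ is $\widehat O=\{z\in\overline\D: I_z\subseteq O\}$, and we set
\[
\Gamma(s)=\sup\{\mu(\widehat O): O\text{ open},\ m(O)\le s\}.
\]
Averaging over the rotations of an arc gives $\Gamma(s)\ge s\mu(\T)$ for $s\le1$. For $A,\lambda>0$ and $k\ge1$, let
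\[
d_k(A,\lambda)=\sup\big\{\Phi(A2^k)\Gamma(s)-\lambda\Psi(2^k)s:\ s\ge0,\ (1+\lambda)\Psi(2^k)s\le1\big\}.
\]
These numbers are finite, non-negative and non-increasing in $\lambda$. With $\inf\emptyset=\infty$, define
\begin{equation}
Q_A=\inf\Big\{\lambda>0:\ \sum_{k\ge1}d_k(A,\lambda)<\infty\Big\}.
\end{equation}

\begin{theorem}\label{compact}
{\rm 1)} $J_\mu\colon H^\Psi\to L^\Phi(\mu)$ is bounded if and only if $Q_A<\infty$ for some $A>0$.

{\rm 2)} It is compact if and only if $\mu(\T)=0$ and $Q_A=0$ for every $A>0$.
\end{theorem}

\begin{theorem}\label{weak}
For bounded $J_\mu$, these four conditions are equivalent:

{\rm (a)} no copy of $c_0$ is fixed by $J_\mu$;

{\rm (b)} no copy of $\ell_\infty$ is fixed by $J_\mu$;

{\rm (c)} $Q_A<\infty$ for every $A>0$;

{\rm (d)} $J_\mu(H^\Psi)\subseteq M^\Phi(\mu)$.

\noindent Moreover, $J_\mu$ is weakly compact if and only if they hold and $Q_A=o(A)$ as $A\to0$.
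\end{theorem}

\noindent{\bf Remarks.} 1) For length measure on the radius $[0,1)$ and $\Psi=\Phi=x^p$, one has $\Gamma(s)=s$ on $[0,1]$ and $Q_A=A^p$. So (a)--(d) hold, but $J_\mu$ is weakly compact only for $p>1$. By Theorem~\ref{ss} below, it is never strictly singular.

2) The results apply to all composition operators $H^\Psi\to H^\Phi$ and $H^\Psi\to\B^\Phi$: take for $\mu$ the image of $m$, respectively of $\A$, under the symbol.
\medskip

The proofs pass from analytic functions to sequences of numbers and back. Let $\M$ be the uncentered Hardy-Littlewood maximal operator on $\T$, and let $\Nt f(\xi)=\sup\{|f(z)|: z\in\D,\ \xi\in I_z\}$ be the non-tangential maximal function.

\begin{lemma}\label{max}
There is an absolute constant $K_0\ge1$ such that, for every $\Theta$, every $g\ge0$ in $L^1(m)$ and every $f\in H^1$,
\[
\int\Theta\Big(\frac{(\M\sqrt g)^2}{K_0}\Big)dm\le\int\Theta(g)\,dm,\qquad
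\int\Theta\Big(\frac{\Nt f}{K_0}\Big)dm\le\int\Theta(|f|)\,dm.
\]
\end{lemma}

\begin{proof}
For $u\ge0$ put $v=(\sqrt g-\sqrt u)_+$. Then $v^2\le(g-u)_+$ and $\frac12(\M\sqrt g)^2\le u+(\M v)^2$. Since $\M$ is bounded on $L^2$,
\[
\int\big(\tfrac12(\M\sqrt g)^2-u\big)_+dm\le C\int(g-u)_+\,dm,\qquad C\ge1.
\]
Now $\Theta(x)=\int_{[0,\infty)}(x-u)_+\,d\theta(u)$ for a positive measure $\theta$. Integrating in $u$ and using convexity gives the first inequality, with constant $2C$. As $|f|^{1/2}$ is dominated by the Poisson integral of its boundary values, $\Nt f\le C'(\M\sqrt{|f|})^2$. This gives the second.
\end{proof}

We put $K=2K_0$ and $K_1=64K_0$.

\begin{lemma}\label{upper}
Let $f\in H^1$ and $s_k=m(\Nt f>K2^k)$. For $t>0$, $n\ge1$ and $n\le l\le\infty$,
\begin{gather}
\sum_{k\ge1}\Psi(t2^k)s_k\le\int\Psi(t|f|)\,dm,\qquad
\sum_{k>n}\Psi(t2^k)s_k\le2\int_{|f|>2^n}\Psi(t|f|)\,dm,\label{u1}\\
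\int_{K2^n<|f|\le K2^{l+1}}\Phi(t|f|)\,d\mu\le\sum_{k=n}^l\Phi(2Kt2^k)\Gamma(s_k).\label{u2}
\end{gather}
\end{lemma}

\begin{proof}
The set $O_k=\{\Nt f>K2^k\}$ is open, and $\sum_k\Psi(t2^k)\ind_{O_k}\le\Psi(t\Nt f/K_0)$. So Lemma~\ref{max} gives the first inequality. The second follows from the first, applied to the Orlicz function $(\Psi(x)-\Psi(t2^n))_+$. Finally $\{|f|>K2^k\}\subseteq\widehat O_k$ up to a $\mu$-null set, which gives \eqref{u2}.
\end{proof}

For a finitely supported sequence $s=(s_k)_{k\ge1}$ of non-negative numbers, define the convex functions
\[
F_s(t)=\sum_k\Psi(t2^k)s_k,\qquad G_s(t)=\sum_k\Phi(t2^k)\Gamma(s_k).
\]
Let $\Sn_n$ be the set of such $s$ with $F_s(1)\le1$ and $s_k=0$ for $k<n$. When $s^{(n)}\in\Sn_n$ is given for each $n$, we write $F_n,G_n$ for the corresponding functions.

\begin{lemma}\label{lower}
Let $s^{(n)}\in\Sn_n$, $n\ge1$. There are $f_n\in H^\infty$, tending to $0$ in $m$-measure and in $\mu$-measure, such that for all $t>0$
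\[
\int\Psi(t|f_n|)\,dm\le F_n(t),\qquad\int\Phi(K_1t|f_n|)\,d\mu\ge G_n(t).
\]
\end{lemma}

\begin{proof}
Fix $n$ and write $s=s^{(n)}$. Choose open sets $O_k$ with $m(O_k)\le s_k$ and $\mu(\widehat O_k)\ge\Gamma(s_k)/2$. Let $g=\max_k2^k\ind_{O_k}$, and let $f_n$ be the outer function of modulus $(\M\sqrt g)^2/K_0$ (or $0$ if $g=0$). The first inequality follows from Lemma~\ref{max}.

Let $z\in\widehat O_k\cap\D$ and $\xi\in\T$. Some arc of measure at most $2|1-\bar z\xi|$ contains both $\xi$ and $I_z$. Hence
\[
\M\sqrt g\,(\xi)\ge2^{k/2}\,\frac{1-|z|}{2|1-\bar z\xi|}.
\]
The Poisson integral of $\xi\mapsto\log|1-\bar z\xi|$ at $z$ equals $\log(1-|z|^2)$, so $|f_n(z)|\ge2^k/(16K_0)$. This bound also holds almost everywhere on $O_k$. Therefore $\sum_k\Phi(t2^k)\ind_{\widehat O_k}\le2\Phi(16K_0t|f_n|)$ $\mu$-almost everywhere, and integration gives the second inequality.

For large $n$ we have $\int\sqrt g\,dm\le\sum_{k\ge n}2^{k/2}s_k\le2^{n/2}/\Psi(2^n)$, which tends to $0$. By the weak type $(1,1)$ of $\M$, $\int|f_n|^{1/4}dm\to0$. So $f_n\to0$ in $m$-measure and pointwise on $\D$, hence in $\mu$-measure.
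\end{proof}

\begin{lemma}\label{series}
Let $0<\lambda<\infty$.

{\rm (a)} If $Q_A<\lambda$, there are $\eps_n\to0$ such that $\sum_{k\ge n}\Phi(A2^k)\Gamma(s_k)\le\lambda+\eps_n$ whenever $s_k\ge0$ and $\sum_{k\ge n}\Psi(2^k)s_k\le\frac1{1+\lambda}$.

{\rm (b)} If $Q_A>\lambda$, every $\Sn_n$ contains an $s$ with $F_s(1)\le\frac1{1+\lambda}$ and $G_s(A)\ge\frac\lambda{2(1+\lambda)}$.
\end{lemma}

\begin{proof}
For (a), take $\eps_n=\sum_{k\ge n}d_k(A,\lambda)$. For (b), put $\eta=1/(1+\lambda)$ and choose $s_k$ such that
\[
p_k:=\Psi(2^k)s_k\le\eta,\qquad\Phi(A2^k)\Gamma(s_k)\ge\lambda p_k+d_k(A,\lambda)/2.
\]
If $\sum p_k<\infty$, keep a sufficiently distant and sufficiently long block of $(s_k)$; this works because $\sum d_k(A,\lambda)=\infty$. Otherwise, keep a finite set of indices $k\ge n$ over which the sum of the $p_k$ lies in $[\eta/2,\eta]$. Such a set exists: either one $p_k$ is at least $\eta/2$, or we add terms until the sum first exceeds $\eta/2$.
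\end{proof}

The next two lemmas are versions of the Kadec-Pe{\l}czy\'nski argument and of And\^o's criterion \cite{Ando}. In both, $\nu$ is a finite measure.

\begin{lemma}\label{hump}
Let $u_n\in M^\Theta(\nu)$ tend to $0$ in measure, and let $\eps_j>0$. There are a subsequence $(u_{n_j})$ and disjoint sets $B_j$ with $\|u_{n_j}-u_{n_j}\ind_{B_j}\|\le\eps_j$.
\end{lemma}

\begin{proof}
Take $\eta_j>0$ with $\|\eta_j\ind\|\le\eps_j/2$. Norms of elements of $M^\Theta$ are absolutely continuous. So we can choose $n_j$ inductively so that $E_j=\{|u_{n_j}|>\eta_j\}$ satisfies $\|u_{n_i}\ind_{E_j}\|\le2^{-j}\eps_i$ for $i<j$. Put $B_i=E_i\setminus\bigcup_{j>i}E_j$.
\end{proof}

\begin{lemma}\label{ando}
For a bounded sequence $(u_n)$ in $L^\Theta(\nu)$, consider the condition
\begin{equation}\label{A}
\lim_{t\to0}\limsup_{n\to\infty}\frac1t\int_{E_n}\Theta(t|u_n|)\,d\nu=0\qquad\text{whenever }\nu(E_n)\to0.
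\end{equation}

{\rm (a)} It holds if $\{u_n\}$ is relatively weakly compact.

{\rm (b)} If it holds, $(u_n)$ is uniformly integrable. If in addition $u_n\in M^\Theta(\nu)$, and $u_n\to0$ in measure or weakly in $L^1(\nu)$, then $u_n\to0$ weakly in $L^\Theta(\nu)$.
\end{lemma}

\begin{proof}
(a) Assume that $\|u_n\|\le1$ and that \eqref{A} fails. Put $t_j=2^{-j}$. As $\Theta(tx)/t$ is non-decreasing in $t$, there is $c>0$ such that, for each $j$, infinitely many $n$ satisfy $\int_{E_n}\Theta(t_j|u_n|)\,d\nu>2ct_j$. Choose such indices $n_j$, increasing so fast that the disjoint sets $B_j=E_{n_j}\setminus\bigcup_{l>j}E_{n_l}$ satisfy $\int_{B_j}\Theta(t_j|u_{n_j}|)\,d\nu\ge ct_j$. Let $h_j=\ind_{B_j}\Theta(t_j|u_{n_j}|)/(t_ju_{n_j})$, with $0/0=0$. Since $x\Theta(y)/y\le\Theta(x)+\Theta(y)$,
\[
\sum_j\int|uh_j|\,d\nu\le1+\sum_jt_j\qquad\text{for }\|u\|\le1.
\]
So $Tu=(\int uh_j\,d\nu)_j$ is a bounded map into $\ell_1$. The $j$-th coordinate of $Tu_{n_j}$ is at least $c$, so $\{Tu_n\}$ is not relatively compact. By Schur's theorem, $\{u_n\}$ is not relatively weakly compact.

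(b) Let $\int\Theta^*(|h|)\,d\nu<\infty$. Young's inequality $t|u_nh|\le\Theta(t|u_n|)+\Theta^*(|h|)$ and \eqref{A} give $\int_{E_n}|u_nh|\,d\nu\to0$ whenever $\nu(E_n)\to0$. Thus $(u_nh)$ is uniformly integrable, and a small constant $h$ gives the first claim. In the second, $u_n\to0$ weakly in $L^1$ in both cases, and truncating $h$ gives $\int u_nh\,d\nu\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
If $Q_A<\lambda$, Lemmas~\ref{upper} and~\ref{series}(a) give
\begin{equation}\label{tail}
\int_{|f|>K2^n}\Phi\Big(\frac{A|f|}{2K}\Big)d\mu\le\lambda+\eps_n\qquad\text{for }\|f\|_\Psi\le\frac1{1+\lambda}.
\end{equation}
Taking $n=1$, we see that $J_\mu$ is bounded. If $Q_A=\infty$, Lemma~\ref{series}(b) with $\lambda=2^n$ and Lemma~\ref{lower} give $f_n\in H^\infty$, tending to $0$ in measure, with
\begin{equation}\label{bad}
\int\Psi(|f_n|)\,dm\le2^{-n},\qquad\|f_n\|_\Phi\ge\frac1{4K_1A}.
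\end{equation}
If this happens for every $A>0$, then $J_\mu$ is unbounded. This proves 1).

Suppose that $J_\mu$ is compact. The sequence $(z^n)$ is weakly null in the disk algebra, hence in $H^\Psi$, so $\mu(\T)=0$. If some $Q_A$ were positive, Lemmas~\ref{series}(b) and~\ref{lower} would give a bounded sequence in $H^\Psi$ tending to $0$ in $\mu$-measure with $\inf\|f_n\|_\Phi>0$. This contradicts compactness.

Conversely, assume that $\mu(\T)=0$ and that all $Q_A$ vanish. Let $\|f_j\|_\Psi\le1/2$ and $f_j\to0$ locally uniformly. By \eqref{tail} with $\lambda=1/2$ and dominated convergence, $\limsup_j\int\Phi(A|f_j|/2K)\,d\mu\le1/2$ for every $A$. So $\|f_j\|_\Phi\to0$, and $J_\mu$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
We use Rosenthal's theorem \cite{Ros}: a bounded operator $T$ on $\ell_\infty$ with $\inf\|Te_n\|>0$ is bounded below on $\ell_\infty(I)$ for some infinite set $I$. Clearly (a) implies (b).

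(b) $\Rightarrow$ (c). If $Q_A=\infty$, take $f_n$ as in \eqref{bad}. By Lemma~\ref{hump} we may assume that $\sum\|f_n-f_n\ind_{B_n}\|_\Psi\le1$, with disjoint $B_n\subseteq\T$. Since $\int\Psi(\sum|f_n|\ind_{B_n})\,dm\le1$, we get $\sum|f_n|\in L^\Psi(m)$. So $Sa=\sum a_nf_n$ converges in $H^1$ and defines a bounded map $S\colon\ell_\infty\to H^\Psi$. Rosenthal's theorem, applied to $J_\mu S$, contradicts (b).

(c) $\Rightarrow$ (d). Let $\|f\|_\Psi\le1$ and $\lambda>Q_A$, and take $s_k$ as in Lemma~\ref{upper}. Some tail of the convergent series $\sum\Psi(2^k)s_k$ is at most $1/(1+\lambda)$. By Lemma~\ref{series}(a) and \eqref{u2}, $\int\Phi(A|f|/2K)\,d\mu<\infty$, and $A$ is arbitrary.

(d) $\Rightarrow$ (a). Suppose that $(f_n)$ is equivalent in $H^\Psi$ to the basis of $c_0$, and that $\inf\|f_n\|_\Phi>0$. For $a\in\ell_\infty$, the partial sums of $\sum a_nf_n$ have norm at most $C\|a\|_\infty$ and converge pointwise on $\D$. This again defines a bounded map $S\colon\ell_\infty\to H^\Psi$. Rosenthal's theorem then embeds $\ell_\infty$ in the separable space $M^\Phi(\mu)$, which is impossible.

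Now let $J_\mu$ be weakly compact, so that (a) holds. Suppose that $Q_{A_n}>cA_n$, where $c>0$, $A_n\to0$ and $cA_n\le1$. Lemma~\ref{series}(b) gives $s^{(n)}\in\Sn_n$ with $G_n(A_n)\ge cA_n/4$. By convexity, the functions of Lemma~\ref{lower} satisfy
\[
\liminf_n\int\Phi(K_1t|f_n|)\,d\mu\ge ct/4\qquad\text{for every }t>0.
\]
Choose $\eta_n\to0$ so that $E_n=\{|f_n|>\eta_n\}$ satisfies $\mu(E_n)\to0$. These sets violate \eqref{A}, contrary to Lemma~\ref{ando}(a).

Conversely, assume (c) and $Q_A=o(A)$. Let $\|f_j\|_\Psi\le1/2$ and $f_j\to0$ locally uniformly; it suffices to show that $f_j\to0$ weakly in $L^\Phi(\mu)$. If $Q_A<1$ and $\mu(E_j)\to0$, then \eqref{tail} gives $\limsup_j\int_{E_j}\Phi(A|f_j|/2K)\,d\mu\le Q_A$. Hence \eqref{A} holds. By (d) and Lemma~\ref{ando}(b), we only need weak convergence in $L^1(\mu)$. On $\D$ it follows from uniform integrability and pointwise convergence.

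Suppose that $\mu(\T)>0$, and take $b>0$ with $\Phi(x)\ge bx$ for large $x$. If $\Psi(x)\le ax$ for all $x$, then $\Gamma(s)\ge s\mu(\T)$ gives $(1+\lambda)d_k(A,\lambda)\ge Ab\mu(\T)/a-\lambda$ for large $k$, contradicting $Q_A=o(A)$. So $\Psi(x)/x\to\infty$, and $(f_j)$ is uniformly integrable for $m$. Its Fourier coefficients tend to $0$, so it is weakly null in $L^1(m)$. Truncating the density of $\mu$ on $\T$, and using uniform integrability for $\mu$, we conclude that it is weakly null in $L^1(\T,\mu)$.
\end{proof}

\section{Other properties}\label{other}

In this section $J_\mu$ is bounded. We call a sequence $s^{(n)}\in\Sn_n$ \emph{critical} if there is $A>0$ such that $G_n(A)\ge1$ for all $n$. This notion depends only on $\Psi$, $\Phi$ and $\Gamma$, and it passes to subsequences.

\subsection{Strict singularity}

An operator is \emph{strictly singular} if it is bounded below on no infinite-dimensional subspace. Condition (i) below is in the spirit of Kalton's comparison of Orlicz sequence spaces \cite{Kal}. The threshold $e^{x^2}$ in (ii) is known for inclusions of rearrangement invariant spaces \cite{AHS}.

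\begin{theorem}\label{ss}
$J_\mu$ fails to be strictly singular if and only if at least one of the following holds:

{\rm (i)} $\max_{0\le t\le1}\,[F_n(t)-G_n(At)]\to0$ for some critical sequence and some $A>0$;

{\rm (ii)} $\mu(\T)>0$ and $\log\Psi(x)=O(x^2)$ as $x\to\infty$.
\end{theorem}

\begin{proof}
Assume (i), with $A$ enlarged so that $G_n(A)\ge1$. Put $B=K_1A$ and take $f_n$ from Lemma~\ref{lower}; then $\|f_n\|_\Phi\ge1/B$. Passing to a subsequence, we may assume that $F_n(t)\le G_n(At)+2^{-n}$ on $[0,1]$. By Lemma~\ref{hump}, we may also assume that
\[
\|f_n-u_n\|_\Psi\le2^{-n},\qquad\|f_n-v_n\|_\Phi\le2^{-n}/(8B),
\]
where the $u_n$, respectively the $v_n$, are restrictions of the $f_n$ to disjoint subsets of $\T$, respectively $\overline\D$. Normalize a finite sum by $\|\sum a_nv_n\|_\Phi=1/(2B)$. Then $|a_n|\le1$, so $\|\sum a_nf_n\|_\Phi\ge1/(4B)$, and
\[
\sum G_n(A|a_n|)\le\sum\int\Phi(B|a_nv_n|)\,d\mu+\sum\int\Phi(B|f_n-v_n|)\,d\mu\le1.
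\]
Hence $\int\Psi(|\sum a_nu_n|)\,dm\le\sum F_n(|a_n|)\le2$ and $\|\sum a_nf_n\|_\Psi\le3$. So the $f_n$ are linearly independent, and $J_\mu$ is bounded below on their span.

Assume (ii), and choose $E\subseteq\T$ with $m(E)>0$ on which $d\mu/dm$ is bounded below. By \cite[Chapter~V]{Zyg}, if $k_0$ is large, every $f$ in the span of $\{z^{2^k}:k\ge k_0\}$ with $\|f\|_2=1$ satisfies $\int e^{c|f|^2}dm\le2$ and $\int_E|f|^2dm\ge m(E)/2$, with $c>0$ absolute. The first bound controls $\|f\|_\Psi$ and $\|f\|_4$. By H\"older's inequality, the second then bounds $\int_E|f|\,dm$, hence $\|f\|_\Phi$, from below.

Conversely, let $\|f\|_\Phi\ge\delta\|f\|_\Psi$ on an infinite-dimensional space $X$, and suppose that (ii) fails. If some $Q_A$ is infinite, Lemma~\ref{series}(b) gives a critical sequence with $F_n(1)\to0$, and (i) holds. So we may assume that $J_\mu$ maps into $M^\Phi(\mu)$.
\medskip

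\noindent{\bf Fact 1.} \emph{Some sequence of unit vectors $f_n\in X$ tends to $0$ in $\mu$-measure.}
\smallskip

If $\mu(\T)=0$, take $f_n$ divisible by $z^n$. Otherwise, it suffices to exclude an inequality $\|f\|_\Psi\le C\|f\|_1$ on $X$. Suppose that it holds. Dvoretzky's theorem gives $g_1,\dots,g_n\in X$ such that $g_\theta=\sum\theta_ig_i$ satisfies $|\theta|\le\|g_\theta\|_1\le2|\theta|$ for $\theta\in\mathbb C^n$. Averaging over signs shows that $S=(\sum|g_i|^2)^{1/2}$ has $\int S\,dm\ge\sqrt n$. For $\theta$ uniform on the unit sphere, $|g_\theta(\xi)|\ge S(\xi)/2$ with probability at least $(3/4)^{n-1}$. By Jensen's inequality,
\[
1\ge\E\int\Psi\Big(\frac{|g_\theta|}{2C}\Big)dm\ge\Big(\frac34\Big)^{n-1}\Psi\Big(\frac{\sqrt n}{4C}\Big)
\]
for all $n$. This gives (ii), a contradiction.
\medskip

By Lemma~\ref{hump}, we may assume that $\|f_n-f_n\ind_{B_n}\|_\Phi\le2^{-n}\delta/8$ with disjoint $B_n$. We pass to a further subsequence and choose integers $1\le k_1\le l_1<k_2\le l_2<\cdots$ such that, with $D_n=\{K2^{k_n}<|f_n|\le K2^{l_n+1}\}$,
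\[
\|f_n-f_n\ind_{D_n}\|_\Phi\le2^{-n}\delta/8,\qquad\Psi(2^{k_{n+1}})\ge2^{n+2}\Psi(2^{l_n}),\qquad\Psi(2^{k_1})>0.
\]
(One chooses $k_n$, then $f_n$, then $l_n$.) Put $v_n=f_n\ind_{B_n\cap D_n}$, so that $\sum\|f_n-v_n\|_\Phi\le\delta/4$. Let $s^{(n)}_k=m(\Nt f_n>K2^k)$ for $k_n\le k\le l_n$, and $s^{(n)}_k=0$ otherwise. With $A=4K/\delta$, Lemma~\ref{upper} gives $s^{(n)}\in\Sn_n$ and
\[
\int\Phi(2t|v_n|/\delta)\,d\mu\le G_n(At).
\]
Since $\|v_n\|_\Phi>\delta/2$, this sequence is critical.
\medskip

\noindent{\bf Fact 2.} \emph{If finitely many $t_n\in[0,1]$ satisfy $\sum G_n(At_n)\le1$, then $\sum F_n(t_n)\le2$.}
\smallskip

For all signs, $\|\sum\pm t_nv_n\|_\Phi\le\delta/2$, and so $\|\sum\pm t_nf_n\|_\Psi\le1$. The function $h=\max_nt_n\Nt f_n$ is at most the average over signs of $\Nt(\sum\pm t_nf_n)$. Hence $\int\Psi(h/K_0)\,dm\le1$, by convexity and Lemma~\ref{max}. Now $F_n(t_n)$ is the integral of
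\[
p_n=\sum_{k=k_n}^{l_n}\Psi(t_n2^k)\ind_{\{\Nt f_n>K2^k\}}\le\min\big(\Psi(h/K_0),\,2\Psi(2^{l_n})\big).
\]
This function vanishes outside $O_n=\{\Nt f_n>K2^{k_n}\}$, and $m(O_n)\le1/\Psi(2^{k_n})$. The sets $O_n\setminus\bigcup_{j>n}O_j$ are disjoint, and $m(\bigcup_{j>n}O_j)\le2/\Psi(2^{k_{n+1}})$. Therefore
\[
\sum F_n(t_n)\le\int\Psi(h/K_0)\,dm+\sum_n\frac{4\Psi(2^{l_n})}{\Psi(2^{k_{n+1}})}\le2,
\]
which proves Fact 2.
\medskip

It follows that (i) holds with $3A$ in place of $A$. Otherwise, for some $d>0$ and infinitely many $n$, there would be $t_n\in[0,1]$ with $1\ge F_n(t_n)\ge d+3G_n(At_n)$. Over a suitable finite set of these $n$ we would have $2<\sum F_n(t_n)\le3$, and hence $\sum G_n(At_n)\le1$. This contradicts Fact 2.
\end{proof}

\subsection{Dunford-Pettis}

An operator is \emph{Dunford-Pettis} if it sends weakly null sequences to norm null sequences.

\begin{theorem}\label{dp}
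$J_\mu$ is Dunford-Pettis if and only if $\mu(\T)=0$ and every critical sequence satisfies
\[
\lim_{t\to0}\limsup_{n\to\infty}F_n(t)/t>0.
\]
\end{theorem}

\begin{proof}
The sequence $(z^n)$ shows that $\mu(\T)=0$ is necessary. If the limit vanishes for a critical sequence, the functions of Lemma~\ref{lower} are weakly null in $H^\Psi$ by Lemma~\ref{ando}(b), while $\inf\|f_n\|_\Phi>0$.

Conversely, let $\mu(\T)=0$, and let $(f_n)$ be weakly null with $\|f_n\|_\Psi\le1$ and $\|f_n\|_\Phi>\delta>0$. As $f_n\to0$ pointwise on $\D$, we may assume that $\|f_n\ind_{\{|f_n|\le K2^{n+1}\}}\|_\Phi\le\delta/2$. Then $\int_{|f_n|>K2^{n+1}}\Phi(2|f_n|/\delta)\,d\mu>1$. Put $s^{(n)}_k=m(\Nt f_n>K2^k)$ for $n<k\le l_n$, and $0$ otherwise. If $l_n$ is large enough, Lemma~\ref{upper} shows that this sequence is critical and that
\[
F_n(t)\le2\int_{|f_n|>2^n}\Psi(t|f_n|)\,dm.
\]
By Lemma~\ref{ando}(a), the limit in the statement is $0$.
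\end{proof}

\section{The example of the area measure}\label{area}

\subsection{Explicit criteria}

The tent over an open set is the union of the tents over its components. Hence the measure $(1-|z|)^\alpha d\A$, $\alpha>-1$, satisfies
\begin{equation}\label{gamma}
cs^\gamma\le\Gamma(s)\le Cs^\gamma\qquad(0\le s\le1)
\end{equation}
with $\gamma=2+\alpha$ and constants $0<c\le1\le C$. For $\gamma=2$ and $\Phi=\Psi$, parts 1) and 2) below contain Theorems~2.1 and~2.2 of \cite{Inj}.

\begin{corollary}\label{cor}
Assume \eqref{gamma} with $\gamma>1$, and put $q_A=\limsup_{x\to\infty}\Phi(Ax)/\Psi(x)^\gamma$.

{\rm 1)} $J_\mu$ is bounded if and only if some $q_A$ is finite, and compact if and only if all $q_A$ vanish.

{\rm 2)} For bounded $J_\mu$, weak compactness, strict singularity and conditions {\rm (a)--(d)} of Theorem~\ref{weak} are each equivalent to the finiteness of all $q_A$.

{\rm 3)} A bounded $J_\mu$ is Dunford-Pettis if and only if, for every $A>0$ and every sequence $x_n\to\infty$ with $\Phi(Ax_n)\ge\Psi(x_n)^\gamma$,
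\begin{equation}\label{D}
\lim_{t\to0}\limsup_{n\to\infty}\frac{\Psi(tx_n)}{t\,\Psi(x_n)}>0.
\end{equation}
\end{corollary}

\begin{proof}
Since $\Gamma(s)\ge s\mu(\T)$, we have $\mu(\T)=0$. For large $k$ put $r_k=\Phi(A2^k)/\Psi(2^k)^\gamma$. Then $d_k(A,\lambda)=0$ if $Cr_k\le\lambda(1+\lambda)^{\gamma-1}$, while the largest admissible $s$ gives $(1+\lambda)^\gamma d_k(A,\lambda)\ge cr_k-\lambda(1+\lambda)^{\gamma-1}$. Thus
\[
c\,q_{A/2}\le Q_A(1+Q_A)^{\gamma-1}\le Cq_A.
\]
Also $q_A\le A^\gamma q_1$ for $A\le1$, by convexity of $\Psi$. This proves 1) and 2), except that finiteness of all $q_A$ implies strict singularity.

If all $q_A$ are finite, then $\Phi(Ax)\le C_A(\Psi(x)^\gamma+1)$ for all $x$. So for $s^{(n)}\in\Sn_n$ we have $G_n(At)\le CC_AF_n(t)^\gamma+o(1)$, uniformly in $t$. Under (i) of Theorem~\ref{ss}, it follows that $\liminf F_n(1)>0$ and that $F_n\le CC_AF_n^\gamma+o(1)$ uniformly on $[0,1]$. This is impossible, since $F_n$ takes every value in $[0,F_n(1)]$.

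3) Suppose that \eqref{D} fails for some sequence; we may assume $x_n\ge2^n$ and $\Psi(x_n)\ge1$. Let $s^{(n)}$ have the single term $s_k=1/\Psi(x_n)$, where $2^k\le x_n<2^{k+1}$. Then $G_n(2A/c)\ge1$ and $F_n(t)\le\Psi(tx_n)/\Psi(x_n)$. By Theorem~\ref{dp}, $J_\mu$ is not Dunford-Pettis.

Assume now the condition in 3). We first show that all $q_A$ are finite. By boundedness, $q_a<1$ for some $a>0$. If $y_n\to\infty$ and $\Phi(Ay_n)/\Psi(y_n)^\gamma\to\infty$, define $x_n$ by $\Psi(x_n)^\gamma=\Phi(Ay_n)$. Then $\Psi(y_n)/\Psi(x_n)\to0$, and $y_n\le x_n\le Ay_n/a$ for large $n$. So $\Phi(Ax_n)\ge\Psi(x_n)^\gamma$, and $\Psi(tx_n)/\Psi(x_n)\to0$ for $t\le a/A$, contrary to \eqref{D}.

Finally, take a critical sequence. As $G_n(A)\ge1\ge F_n(1)$, some non-zero term $s_k$ of $s^{(n)}$ satisfies $C\Phi(A2^k)s_k^\gamma\ge\Psi(2^k)s_k$. With $x_n=2^k$ and $p_n=\Psi(x_n)s_k\le1$, this reads $Cp_n^{\gamma-1}\Phi(Ax_n)\ge\Psi(x_n)^\gamma$. Hence $\Phi(CAx_n)\ge\Psi(x_n)^\gamma$, and $\liminf p_n>0$ because $q_A<\infty$. Since $F_n(t)\ge p_n\Psi(tx_n)/\Psi(x_n)$, \eqref{D} and Theorem~\ref{dp} finish the proof.
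\end{proof}

\subsection{Bernstein numbers}

The Bernstein numbers of $J\colon H^\Psi\to\B^\Phi$ are
\[
b_n(J)=\sup_{\dim E=n}\ \inf_{f\in E,\ \|f\|_\Psi=1}\|f\|_\Phi,
\]
and $J$ is \emph{finitely strictly singular} if they tend to $0$. Put
\[
U_n=\sup_{t\ge1}\frac{\Psi^{-1}(t)}{\Phi^{-1}(nt^2)}.
\]

\begin{theorem}\label{bern}
For all $\Psi$ and $\Phi$, one has $b_n(J)\le CU_n$ with an absolute constant $C$. If, for some $R$,
\begin{equation}\label{R}
\frac{\Psi^{-1}(t)}{\Phi^{-1}(Nt)}\le R\,\frac{\Psi^{-1}(\tau)}{\Phi^{-1}(N\tau)}\qquad\text{whenever }1\le t\le\tau\le N,
\end{equation}
then also $b_n(J)\ge U_n/(6e^2R)$.
\end{theorem}

\noindent{\bf Remarks.} 1) The inequality $U_n\le1/A$ means that $\Phi(Ax)\le n\Psi(x)^2$ whenever $\Psi(x)\ge1$. So $U_n\to0$ exactly when all $q_A$ are finite, and the bound tends to $0$ for every weakly compact $J$.

2) Condition \eqref{R} holds if $\log\Psi(e^x)$ is eventually convex (the class $\nabla_0(1)$ of \cite{Inj}) and $\Phi=\Psi^\theta$, $1\le\theta\le2$. Indeed, $g(u)=\log\Psi^{-1}(e^u)$ is increasing, $1$-Lipschitz, and concave for $u\ge u_0\ge0$. On $[0,\log N]$, the function $g(u)-g((u+\log N)/\theta)$ therefore has derivative at least $-1$, and at least $0$ beyond $u_0$. So $R=e^{u_0}$ works. For example, $\Psi(x)=e^{\log^2(1+x)}-1$ gives
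\[
b_n(J_\Psi)\approx\exp\Big(-\sqrt{\tfrac12\log n}\Big).
\]
We do not determine the exact order of $b_n(J)$ when \eqref{R} fails.
\medskip

The upper bound rests on the following lemma, which uses V.~Milman's extreme point argument. Fix $n$, and put $\delta_j=2^{-j-1}/n$ and $w_j=\Psi^{-1}(2^j)$ for $j\ge0$. Let $C_1=416K_0$.

\begin{lemma}\label{flat}
Every subspace $E\subseteq H^\Psi$ of finite dimension at least $n/2$ contains a function $g$ with $\|g\|_\Psi=1$ such that $|g(z)|\le C_1w_j$ for $|z|\le1-\delta_j$ and all $j\ge0$.
\end{lemma}

\begin{proof}
Let $Z_j$ consist of $26/\delta_j$ equally spaced points on the circle $|z|=1-\delta_j$. For $f\in H^\infty$ put
\[
\alpha(f)=\sup_jw_j^{-1}\max_{Z_j}|f|,\qquad\beta(f)=\sup_jw_j^{-1}\max_{|z|\le1-\delta_j}|f(z)|.
\]
Since $w_{j+1}\le2w_j$, Cauchy's inequality gives $|f'|\le4w_j\beta(f)/\delta_j$ on the $j$-th circle. So $\beta\le\alpha+\frac{4\pi}{26}\beta$, and $\beta\le2\alpha$.

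Fix $0<r<1$ and write $g_r(z)=g(rz)$. Let $f$ be an extreme point of the unit ball of $E_r=\{g_r:g\in E\}$ for the norm $\alpha$. Let $n_j$ be the number of points of $Z_j$ where $|f|=w_j$. Then $\sum n_j\ge\dim E$. Otherwise some non-zero $h\in E_r$ would vanish at all these points and, since $w_j\to\infty$, we would have $\alpha(f\pm\eps h)\le1$ for small $\eps$. As $m(\Nt f\ge w_j)\ge n_j\delta_j/26$,
\[
2\int\Psi(\Nt f)\,dm\ge\sum_j2^jm(\Nt f\ge w_j)\ge\frac1{104}.
\]
Lemma~\ref{max} gives $\|f\|_\Psi\ge1/(208K_0)$. Dilation does not increase the norm of $H^\Psi$, so there is a unit vector $g\in E$ with $\beta(g_r)\le C_1$. Let $r\to1$, and use the compactness of the unit sphere of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bern}]
Let $U_n<\infty$, $\dim E=n$ and $d=\lfloor n/2\rfloor$. Apply Lemma~\ref{flat} to $\{g\in H^\Psi:z^dg\in E\}$, and let $f=z^dg$; this is a unit vector of $E$. By definition, $\Phi(w_j/U_n)\le n4^j$.

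Where $|g|\le C_1w_0$, we have $\Phi(|f|/(C_1U_n))\le n|z|^d$, whose integral is at most $4$. If $C_1w_j<|g(z)|\le C_1w_{j+1}$, then $|z|>1-\delta_j$ and $\Nt g(z/|z|)>C_1w_j$. So these points cover an area at most $2\delta_jm(\Nt g>C_1w_j)$. Hence
\[
\int\Phi\Big(\frac{|f|}{C_1U_n}\Big)d\A\le4+4\sum_j2^jm(\Nt g>C_1w_j)\le4+8\int\Psi\Big(\frac{\Nt g}{C_1}\Big)dm\le12,
\]
and $b_n(J)\le12C_1U_n$.

For the lower bound, fix $t\ge1$. Put $N=\lceil2nt\rceil\le3nt$, $\xi_j=e^{2\pi ij/N}$ and $P(z)=N^{-1}\sum_{l=0}^{N-1}z^l$. Consider the $n$-dimensional space of the functions $f=\sum_{j=1}^na_jP(\bar\xi_jz)^2$; note that $f(\xi_j)=a_j$. Normalize $f$ so that the numbers $\tau_j=\Psi(|a_j|)$ have sum $N$. On $\T$ we have $\sum_{j=1}^N|P(\bar\xi_jz)|^2=1$, and $\int|P|^2dm=1/N$. So $\|f\|_\Psi\le1$ by convexity.

Let $\rho=\Psi^{-1}(t)/(R\,\Phi^{-1}(Nt))$. The $\tau_j$ that are at least $t$ have sum at least $N/2$, and for them \eqref{R} gives $\Phi(|a_j|/\rho)\ge N\tau_j$. Put $\kappa=1+1/N$. By subharmonicity on the disjoint disks $D(\xi_j,1/N)\subseteq\kappa\D$,
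\[
\frac12\le\frac1{N^2}\sum_j\Phi\Big(\frac{|a_j|}\rho\Big)\le\kappa^2\int_\D\Phi\Big(\frac{|f(\kappa z)|}\rho\Big)d\A\le\kappa^2\int_\D\Phi\Big(\frac{\kappa^{2N-2}|f|}\rho\Big)d\A.
\]
The last step holds circle by circle, because integral means of the polynomial $z^{2N-2}f(1/z)$ increase with the radius. As $\kappa^{2N}\le e^2$, we get $\|f\|_\Phi\ge\rho/(2e^2)$. It remains to note that $\Phi^{-1}(Nt)\le3\Phi^{-1}(nt^2)$.
\end{proof}

\subsection{Absolutely summing}

We now take $\Phi=\Psi$. It is asked in \cite{Inj} whether $J_\Psi$ must be compact when it is $p$-summing with $p\ge2$, and whether a non-compact Dunford-Pettis $J_\Psi$ can fail to be $p$-summing for all finite $p$. Part 1) below answers the first question affirmatively. Applied to the example in \cite[Theorem~4.1]{Inj}, it does the same for the second. Put $\omega(x)=\Psi(x)/x^2$ and $\omega^*(x)=\sup_{y\ge x}\omega(y)$.

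\begin{theorem}
{\rm 1)} If $J_\Psi$ is $p$-summing for some $p<\infty$, then $\int_1^\infty\omega(x)\,\frac{dx}x<\infty$, and $J_\Psi$ is compact.

{\rm 2)} For $1\le p\le2$, $J_\Psi$ is $p$-summing if and only if $\int_1^\infty\omega^*(x)\,\frac{dx}x<\infty$.
\end{theorem}

When $\omega$ is eventually monotone, the two conditions coincide and decide the question for every $p$. For $p>2$ and general $\Psi$, we leave the exact criterion open.

\begin{proof}
1) Suppose that $e_n\mapsto c_nz^n$, with $c_n\ge0$, defines a bounded map $u\colon\ell_2\to H^\Psi$. Pietsch's theorem gives a finite measure $\nu$ on the ball of $\ell_2$ with $\|J_\Psi ua\|^p\le\int|\langle a,b\rangle|^pd\nu(b)$. Using Khintchine's inequalities twice, we get for every finite set $\Lambda$
\begin{equation}\label{sq}
\Big\|\Big(\sum_{n\in\Lambda}c_n^2|z|^{2n}\Big)^{1/2}\Big\|_{L^\Psi(\A)}^p\le C\,\E\Big\|\sum_{n\in\Lambda}\pm c_nz^n\Big\|_{\B^\Psi}^p\le C'\!\int\Big(\sum_{n\in\Lambda}|b_n|^2\Big)^{p/2}d\nu(b).
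\end{equation}
The right side is bounded, and tends to $0$ as $\min\Lambda\to\infty$.

Suppose that $\omega$ is unbounded on $[1,\infty)$. Put $x_0=1$, and choose $x_j\ge2x_{j-1}$ such that $\omega_j:=\omega(x_j)=\max_{[1,x_j]}\omega$, with $\omega_1\ge2$ and $\omega_{j+1}\ge2\omega_j$. Let $N_j=\lfloor\Psi(x_j)\rfloor$. Put $c_n=\omega_j^{-1/2}$ on the disjoint blocks $\Lambda_j=[N_j,2N_j)$, and $c_n=0$ elsewhere.

To see that $u$ is bounded, let $f=\sum f_j$ be a finite sum, with $f_j$ of spectrum in $\Lambda_j$ and $\sum\omega_j\|f_j\|_2^2\le1$. Then $\|f_j\|_\infty\le x_j$. Where $4x_{i-1}<|f|\le4x_i$, we have $|f|\le2|\sum_{j\ge i}f_j|$ and $\Psi(|f|/4)\le\omega_i|f|^2/16$. Hence
\[
\int\Psi(|f|/4)\,dm\le\Psi(1)+\frac14\sum_i\omega_i\sum_{j\ge i}\|f_j\|_2^2\le\Psi(1)+\frac12.
\]
However, for $\Lambda=\Lambda_j$ the square function in \eqref{sq} is at least $x_j/32$ on $\{|z|\ge1-1/N_j\}$. This set has area at least $1/\Psi(x_j)$, so the norm is at least $1/32$ for every $j$. This is a contradiction.

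Thus $\omega$ is bounded on $[1,\infty)$, $H^2\subseteq H^\Psi$, and we may take all $c_n=1$. By \eqref{sq}, $(1-|z|^2)^{-1/2}\in L^\Psi(\A)$, that is, $\int_1^\infty\Psi(x)x^{-3}dx<\infty$. It follows that $\Psi(x)=o(x^2)$. Since $\Psi(x)\ge cx$ for large $x$, all $q_A$ vanish, and $J_\Psi$ is compact.

2) Assume that the integral is finite, and put $X(z)=(1-|z|^2)^{-1/4}$. Then $\Psi(|f|)\le\omega^*(1)X^2+\omega^*(X)|f|^2$, and $X^2\in L^1(\A)$. So
\begin{equation}\label{lam}
\|f\|_{\B^\Psi}^2\le\sum_{j\ge0}\lambda_j|\hat f(j)|^2,
\end{equation}
where $\lambda_j=C\int|z|^{2j}\omega^*(X)\,d\A$ and $\sum\lambda_j=4C\int_1^\infty\omega^*(x)\,\frac{dx}x<\infty$. The map $f\mapsto(\lambda_j^{1/2}\hat f(j))_j$ is bounded from $L^1(m)$ to $\ell_2$, hence $1$-summing by Grothendieck's theorem. So $J_\Psi$ is $1$-summing, and thus $p$-summing.

Conversely, let $J_\Psi$ be $p$-summing with $p\le2$. By 1), it restricts to a $2$-summing map on $H^2$. Averaging Pietsch's inequality over rotations gives \eqref{lam} on $H^2$, for some summable $\lambda_j\ge0$. Let $n=2^i$ with $i\ge1$, let $k\le n$ be a power of $2$, and put $\sigma_i=\sum_{n\le j<3n}\lambda_j$. For $n\le l<2n$, the polynomial $f_l=z^l\sum_{0\le j<n/k}z^{jk}$ has modulus at least $cn/k$ on the set
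\[
\{z\in\D:\ |z|\ge1-1/n,\ |\arg z^k|\le k/n\},
\]
whose area is at least $k/(\pi n^2)$. Averaging \eqref{lam} over $l$ gives
\[
\Big(\frac{n/k}{\Psi^{-1}(n^2/k)}\Big)^2\le C\,\frac{\sigma_i}k.
\]
As $k$ varies, this shows that $\vartheta(t)=t/\Psi^{-1}(t)^2$ is at most $2C\sigma_i$ on $[2^i,4^i]$. For $v\ge1$, the sum of $1/j$ over the integers $j\in[v/2,v]$ is at least $1/3$. Taking $v=\log_2t$, we get
\[
\sum_{i\ge1}\sup_{t\ge2^i}\vartheta(t)\le6C\sum_{i\ge1}\sum_{j\ge i/2}\frac{\sigma_j}j=12C\sum_j\sigma_j<\infty.
\]
Since $\omega(y)=\vartheta(\Psi(y))$ and $\Psi(y)\ge cy$ for large $y$, the integral in 2) converges.
\end{proof}

\end{document}
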